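\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PM}{\mathcal{PM}_{\mathrm{Lip}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Norms of linear extensions of (pseudo)metrics]
{On the norms of linear operators extending Lipschitz (pseudo)metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that linear extension of pseudometrics from an $n$-point subset of a
metric space increases Lipschitz constants, in the worst case, by the factor
$(\log n)^{1-o(1)}$. Thus averaging over retractions is nearly optimal among
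all linear extension operators. The lower bound holds for subsets from which
Lipschitz functions extend linearly with no loss at all, which disproves a
conjecture of Repov\v s and Zarichnyi. It also shows that the metric extension
operators of K.~Makarychev and Yu.~Makarychev are optimal up to a power of
$\log\log n$.
\end{abstract}

\maketitle

\section{Introduction}

For continuous data, metrics can be extended as well as functions can. Bessaga
\cite{be} asked whether the pseudometrics on a closed subset $A$ of a metrizable
space $X$ can be extended by a linear operator, and Banakh \cite{b} showed that
they can; see also \cite{bb,z}. Tymchatyn and Zarichnyi \cite{tz} constructed
one such operator for all closed subsets of a compactum at once. The operators
in \cite{bb,tz,z} are built on the formula
\begin{equation}\label{e:avg}
u(\varrho)(x,y)=\int\varrho(f_t(x),f_t(y))\,dt,
\end{equation}
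where $(f_t)$ is a random, possibly discontinuous, retraction of $X$ onto $A$.

The quantitative form of Bessaga's problem asks how much a linear operator must
increase Lipschitz constants. Let $\Lambda(A,X)$ be the infimum of the Lipschitz
norms of linear extension operators for pseudometrics, and let $\lambda(A,X)$ be
the corresponding constant for functions \cite{br}. Zarichnyi \cite{z2} and
Repov\v s and Zarichnyi \cite[Question 5.1]{rz} conjectured that
$\Lambda(A,X)=\lambda(A,X)$ always. Linear extension operators with nonnegative
coefficients also arose in computer science, where K.~Makarychev and
Yu.~Makarychev \cite{mm} used them to construct vertex sparsifiers of networks.

Let $\Lambda(n)$ be the supremum of $\Lambda(A,X)$ over all pairs with
$|A|\le n$. Formula \eqref{e:avg} gives $\Lambda(n)=O(\log n/\log\log n)$; see
\cite{fhrt,ln,mm}. The lower bounds have been much smaller. The one in
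\cite{mm}, for operators with nonnegative coefficients, has order
$\sqrt{\log n/\log\log n}$, and that of Naor and Rabani \cite{nr}, for
functions, has order $\sqrt{\log n}$. More is known about operators of the
special form \eqref{e:avg}, which correspond to the $0$-extension problem.
For these, Schwartz and Tur \cite{st} obtained the lower bound
$(\log n)^{2/3}$; see also the recent work of Chen and Zhu \cite{cz} on the
computational hardness of that problem. Results on retractions do not bound the
norms of general linear operators.

Our main result (Theorem \ref{t:main}) determines the exponent:
$$
\frac{\log n}{\exp\big(C\sqrt{\log\log n}\,\big)}\le\Lambda(n)\le
\frac{C\log n}{\log\log n}.
$$
For monotone operators, a class containing \eqref{e:avg} and the operators of
\cite{mm}, the lower bound improves to $c\log n/(\log\log n)^6$. The examples
satisfy $\lambda(A,X)=1$, so the conjecture fails by almost the largest possible
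factor. We deduce that there is a compact pair for which Lipschitz functions
extend linearly with norm one, while Lipschitz pseudometrics admit no linear
Lipschitz extension.

Several ingredients have precedents. Schwartz and Tur \cite{st} stressed that an
example must be hard on many scales. Transportation metrics were used for lower
bounds in \cite{kkmr,nr}, and together with cosets of binary codes in \cite{kn}.
Our four-term relations are those of the affine version of the linearity test
\cite{blr}, and Lemma \ref{l:hash} is the Gilbert--Varshamov argument.

\section{Preliminaries}\label{s:prelim}

The letters $c,C$ denote positive absolute constants. For a metric space
$(X,d)$, let $\PM(X)$ be the cone of pseudometrics $\varrho$ on $X$ such that
$$\|\varrho\|=\sup_{x\ne y}\varrho(x,y)/d(x,y)<\infty.$$
Let $A\subset X$ and $|A|\ge2$. A map $u\colon\PM(A)\to\PM(X)$ is a
{\em linear extension operator} if it is additive and positively homogeneous and
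$u(\varrho)$ agrees with $\varrho$ on $A\times A$. Its {\em norm} is
$\|u\|=\sup\{\|u(\varrho)\|:\|\varrho\|\le1\}$. We call $u$ {\em monotone} if
$\varrho\le\varrho'$ implies $u(\varrho)\le u(\varrho')$.

Monotonicity is not automatic, because $\varrho'-\varrho$ need not be a
pseudometric. For example, the formula
$$u(\varrho)(x,a_1)=\tfrac12\big(\varrho(a_1,a_2)+\varrho(a_1,a_3)-\varrho(a_2,a_3)\big)$$
and its permutations define a nonmonotone extension from three points to a
fourth.

The infimum of the norms of linear extension operators is $\Lambda(A,X)$. The
infimum over monotone ones is $\Lambda_+(A,X)$, and $\Lambda_+(n)$ is its
supremum over $|A|\le n$. The constant $\lambda(A,X)$ is the infimum of the
norms, for the Lipschitz seminorm, of linear operators extending real Lipschitz
functions from $A$ to $X$.

For a finite metric space $A$, the {\em Kantorovich metric} on the probability
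measures on $A$ is
$$d(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu: f\text{ is $1$-Lipschitz}\Big\}.$$
We identify points with Dirac measures. If $X\supset A$ is any set of
probability measures, then $f\mapsto(\mu\mapsto\int f\,d\mu)$ shows that
$\lambda(A,X)=1$.

A {\em seminorm} on an abelian group is an even subadditive function $N\ge0$
with $N(0)=0$. We identify it with the pseudometric $N(a-a')$. A function
$\sigma$ with values in $[0,1]$ is {\em admissible} if $1-\sigma$ is a seminorm.
Averages of admissible functions are admissible.

\begin{lemma}\label{l:prod}
Let $\sigma$ be admissible, and let $\tau$ be an even function with values in
$[0,1]$ and $\tau(0)=1$. Suppose that
$$\tau(a+a')\ge\tau(a)+\tau(a')-1\quad\text{whenever }\sigma(a)+\sigma(a')>1.$$
Then $\sigma\tau$ is admissible. In particular, products of admissible functions
are admissible.
\end{lemma}

\begin{proof}
We need $\sigma\tau(a+a')\ge\sigma\tau(a)+\sigma\tau(a')-1$. This is clear if
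$\sigma(a)+\sigma(a')\le1$. Otherwise let $x,y$ be the values of $1-\sigma$, and
$x',y'$ those of $1-\tau$, at $a,a'$. Since $1-x-y>0$,
$$\sigma\tau(a+a')\ge(1-x-y)(1-x'-y')\ge(1-x)(1-x')+(1-y)(1-y')-1.\qedhere$$
\end{proof}

\section{A theorem on retractions}

The upper bound is known. It comes from the following theorem of
Fakcharoenphol, Harrelson, Rao and Talwar \cite{fhrt}.

\begin{thm}\label{t:fhrt}
Let $(X,d)$ be a finite metric space, let $\emptyset\ne A\subset X$ with
$|A|\le n$, $n\ge3$, and let $\alpha_{xy}\ge0$ for $x,y\in X$. There is a
retraction $f\colon X\to A$ such that
$$\sum\alpha_{xy}d(f(x),f(y))\le\frac{C\log n}{\log\log n}\sum\alpha_{xy}d(x,y).$$
\end{thm}

By the minimax theorem, some random retraction expands every distance, in
expectation, by at most the same factor. Then \eqref{e:avg} is a monotone
operator whose norm is at most this factor. For infinite $X$, take a pointwise
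ultrafilter limit over the finite sets between $A$ and $X$. Hence
\begin{equation}\label{e:upper}
\Lambda(n)\le\Lambda_+(n)\le C\log n/\log\log n.
\end{equation}

\section{Construction}\label{s:const}

The space $A$ will be a vector space over $\F_2$ with generators of lengths
$1,s^{-1},\dots,s^{-m}$. Each generator after the first level is a sum of four
generators of the preceding level.

Fix integers $R\ge2$, $m\ge1$, $s\ge2$ and a number $\e\in(0,1/4]$ such that
$1/\e$ is an integer. Put
$$k=\lceil\log_2(8R)\rceil,\qquad r=k/\e,\qquad D=8Rmkr.$$

Let $P=(\F_2^k)^r$, with elements $p=(p(1),\dots,p(r))$, and let $P_i$ be the
subgroup of elements that vanish outside the $i$th coordinate. Let $U$ be the
vector space over $\F_2$ with basis $[p]$, $p\in P$. A {\em square} is a vector
$$[p]+[p+v]+[p+w]+[p+v+w]\in U,$$
where $p\in P$ and $v,w\in P_i$ for some $i$.

Choose $e,\xi\in P$ and $i\in\{1,\dots,r\}$ uniformly and independently. Then
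choose $v,w\in P_i$ uniformly and independently. Define
\begin{align*}
T&=\{p\in P:\langle\xi(l),p(l)-e(l)\rangle=0\text{ for }l=1,\dots,r\},\\
S&=\{p\in T: p(i)=e(i),\text{ or }p(l)\ne e(l)\text{ for more than $\e r$ indices }l\}.
\end{align*}
Let $\theta\colon U\to\F_2$ be the sum of the coordinates indexed by $T$. Let
$\pi\colon U\to U$ be the coordinate projection onto the span of
$\{[p]:p\in S\}$.

\begin{lemma}\label{l:block}
\begin{enumerate}
\item $\theta([e])=1$, and $\theta$ vanishes on all squares.
\item For fixed $e,\xi$ and $p\in T$, we have $\Pr(p\notin S)\le\e$.
\item Let $e'$ be one of $e+v$, $e+w$, $e+v+w$. For every $p\in P$,
$$\Pr(p\in S\mid e')\le\frac1{4R},\qquad\Pr(p\in T)\le\frac1{2R}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The indicator of $T$, with values in $\F_2$, is
$\prod_l(1+\langle\xi(l),p(l)-e(l)\rangle)$. It equals $1$ at $e$ and is affine
in each $p(l)$ separately.

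(2) If $p$ differs from $e$ in more than $\e r$ coordinates, then $p\in S$.
Otherwise $p(i)\ne e(i)$ with probability at most $\e$.

(3) Given $e'$ and $i$, the coordinate $e(i)$ is uniform, so it equals $p(i)$
with probability $2^{-k}$. Given $e,i,v,w$, a point that differs from $e$ in
more than $\e r=k$ coordinates lies in $T$ with probability at most $2^{-k}$.
As $2^{1-k}\le1/(4R)$, the first estimate follows. The second follows from the
first and (2).
\end{proof}

Put $W=U^{\otimes m}$. For $0\le j\le m$, a {\em generator of level $j$} is a
tensor $z_1\otimes\dots\otimes z_m$ in which $z_1,\dots,z_j$ are squares and the
remaining factors are basis vectors. Let $W_j$ be the span of these generators,
and let $W_{m+1}=\{0\}$. Then
$$W=W_0\supset W_1\supset\dots\supset W_{m+1}.$$
For $z\in W$, let $|z|_j$ be the least number of generators whose sum is
congruent to $z$ modulo $W_{j+1}$. These are seminorms, and
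$|z|_{j-1}\le|z|_j$.

The space $W$ is far too large. We pass to a small quotient in which short sums
of generators can still be recognized.

\begin{lemma}\label{l:hash}
There is a linear map $h\colon W\to\F_2^{(m+1)D}$ such that $\dim h(W_m)\le D$
and, for $0\le j\le m$,
$$h(z)=0\text{ and }|z|_j\le2R\quad\Longrightarrow\quad z\in W_{j+1}.$$
\end{lemma}

\begin{proof}
There are at most $(m+1)|P|^{3m}<2^{4mkr}$ generators. So at most $2^D$ vectors,
including zero, are sums of at most $2R$ generators. A uniformly random linear
map $W/W_{j+1}\to\F_2^D$ annihilates a given nonzero class with probability
$2^{-D}$. Hence some such map annihilates no nonzero class of these sums. Let
$h_j$ be its composition with the quotient map, and put $h=(h_0,\dots,h_m)$.
Only $h_m$ can be nonzero on $W_m$.
\end{proof}

Let $A=h(W)$ and $V=h(W_m)$. Give a generator of level $j$ the weight $s^{-j}$.
For $a\in A$, let $\ell(a)$ be the least total weight of a family of generators
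whose images sum to $a$. Equip $A$ with the metric $d(a,a')=\ell(a-a')$. Put
$|a|_j=\min\{|z|_j:h(z)=a\}$. Discarding generators of level greater than $j$
shows that
\begin{equation}\label{e:len}
|a|_j\le s^j\ell(a).
\end{equation}
Every element of $V$ is a sum of at most $D$ images of generators of level $m$,
so $\ell\le Ds^{-m}$ on $V$.

Let $\mu_a$ be the uniform probability measure on $a+V$. Our ambient space is
$$X=A\cup\{\mu_a:a\in A\}$$
with the Kantorovich metric. The following facts are now immediate.

\begin{prop}\label{p:pair}
We have $\log_2|A|\le(m+1)D$ and $\lambda(A,X)=1$. Moreover,
$d(\mu_a,\mu_{a+g})\le\ell(g)$ and $d(a,\mu_a)\le Ds^{-m}$ for all $a,g\in A$.
\end{prop}

We next define the seminorms on which operators will be tested. Take independent
copies $(e_j,\xi_j,i_j,v_j,w_j)$, $1\le j\le m$, of the random data above, with
associated $T_j,S_j,\theta_j,\pi_j$. For $0\le j\le m$, put
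$$L_j=\pi_1\otimes\dots\otimes\pi_j\otimes\theta_{j+1}\otimes\dots\otimes\theta_m .$$
By Lemma \ref{l:block}(1), the linear map $L_j$ vanishes on $W_{j+1}$.

A {\em $j$-lift} of $a\in A$ is a vector $z\in W$ with $h(z)=a$ and $|z|_j<R$.
By Lemma \ref{l:hash}, any two $j$-lifts of $a$ have the same image under $L_j$.
Put $I_j(a)=1$ if $a$ has a $j$-lift $z$ with $L_jz\ne0$, and $I_j(a)=0$
otherwise. Finally, set
$$b_j(a)=\max\{0,1-|a|_j/R\},\qquad q_j=b_0b_1\cdots b_j,\qquad
N_j=1-q_j(1-I_j).$$
The functions $b_j$ and $q_j$ are admissible and are not random. By
\eqref{e:len},
\begin{equation}\label{e:q}
\|1-q_j\|\le(1+s+\dots+s^j)/R\le2s^j/R.
\end{equation}

\begin{lemma}\label{l:local}
If $b_j(a)+b_j(a')>1$, then $I_j(a+a')\le I_j(a)+I_j(a')$, with equality unless
$I_j(a)=I_j(a')=1$. The function $b_j(1-I_j)$ is admissible, and $N_j$ is a
seminorm.
\end{lemma}

\begin{proof}
The hypothesis gives $|a|_j+|a'|_j<R$. So $a$ and $a'$ have $j$-lifts whose sum
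is a $j$-lift of $a+a'$. The first assertion follows from the linearity of
$L_j$, and the others then follow from Lemma \ref{l:prod}.
\end{proof}

\section{Norms of extension operators}

Let $u$ be a linear extension operator for this pair $(A,X)$, and let $K=\|u\|$.
Put $\gamma=(1-\e)^{-1}$ if $u$ is monotone, and $\gamma=4$ otherwise. For a
seminorm $N$ on $A$ and $g\in A$, define
$$\Phi(N,g)=\frac1{|A|}\sum_{a\in A}u(N)(\mu_a,\mu_{a+g}),\qquad
\Psi(N)=\frac2{|A|}\sum_{a\in A}u(N)(a,\mu_a).$$
Both are nonnegative, additive and positively homogeneous in $N$. They therefore
commute with averaging of $N$ over our finite probability space. The function
$\Phi(N,\cdot)$ is subadditive and vanishes on $V$. Proposition \ref{p:pair}
gives
\begin{equation}\label{e:bounds}
\Phi(N,g)\le K\|N\|\ell(g),\qquad\Psi(N)\le2K\|N\|Ds^{-m}.
\end{equation}
The triangle inequality along $a,\mu_a,\mu_{a+g},a+g$ gives
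\begin{equation}\label{e:ext}
N(g)\le\Phi(N,g)+\Psi(N).
\end{equation}

Let $c_j=[e_j]+[e_j+v_j]+[e_j+w_j]+[e_j+v_j+w_j]$, and put
$$g_j=h\big(c_1\otimes\dots\otimes c_j\otimes[e_{j+1}]\otimes\dots\otimes[e_m]\big),
\qquad\beta_j=\E\,\Phi(N_j,g_j).$$
Then $\ell(g_j)\le s^{-j}$, and $\beta_m=0$ because $g_m\in V$. If $K$ is small,
\eqref{e:ext} forces $\beta_0$ to be at least about $1$. We compare
$\beta_{j-1}$ with $\beta_j$ by changing first the seminorm and then the group
element.

\begin{lemma}\label{l:test}
For $1\le j\le m$, we have
$\beta_{j-1}\le\gamma\,\E\,\Phi(N_j,g_{j-1})+2K/R$.
\end{lemma}

\begin{proof}
Let $\E'$ denote averaging over $(i_j,v_j,w_j)$ with all other data fixed. Note
that $I_{j-1}$, $N_{j-1}$ and $g_{j-1}$ do not depend on these three variables.
The function $\tau_0=\E'[b_j(1-I_j)]$ is admissible, and
$\E'N_j=1-q_{j-1}\tau_0$. We claim that
\begin{equation}\label{e:claim}
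I_{j-1}(a)=1\quad\Longrightarrow\quad\tau_0(a)\le\e.
\end{equation}
We may assume that $b_j(a)>0$. Let $z$ be a $j$-lift of $a$. It is also a
$(j-1)$-lift, so $L_{j-1}z\ne0$. Apply $\pi_1,\dots,\pi_{j-1}$ and
$\theta_{j+1},\dots,\theta_m$ to the corresponding factors of $z$, and write the
result as $\sum_{p\in P}y_p\otimes[p]$. Then
$$L_{j-1}z=\sum_{p\in T_j}y_p,\qquad L_jz=\sum_{p\in S_j}y_p\otimes[p].$$
Choose $p\in T_j$ with $y_p\ne0$. By Lemma \ref{l:block}(2), $p\in S_j$ with
probability at least $1-\e$, and in that event $I_j(a)=1$. This proves
\eqref{e:claim}.

By \eqref{e:claim}, $(1-\e)N_{j-1}\le\E'N_j$ pointwise. This proves the lemma
for monotone $u$.

For general $u$ we need an identity between seminorms. Put
$\tau=\tau_0+I_{j-1}/4$. By \eqref{e:claim}, $\tau\le1/2$ wherever $I_{j-1}=1$.
Thus $\tau$ takes values in $[0,1]$, and $\tau(0)=1$. Suppose that
$q_{j-1}(a)+q_{j-1}(a')>1$. Then
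$$\tau(a+a')\ge\tau(a)+\tau(a')-1.$$
Indeed, if $I_{j-1}(a)=I_{j-1}(a')=1$, the right side is at most $0$. Otherwise
$I_{j-1}(a+a')=I_{j-1}(a)+I_{j-1}(a')$ by Lemma \ref{l:local}, and the
inequality follows from the one for $\tau_0$. By Lemma \ref{l:prod},
$M=4(1-q_{j-1}\tau)$ is a seminorm. It satisfies
$$N_{j-1}+M=4\,\E'N_j+(1-q_{j-1}).$$
Apply $\Phi(\cdot,g_{j-1})$ and drop the nonnegative term $\Phi(M,g_{j-1})$. By
\eqref{e:q} and \eqref{e:bounds}, $\Phi(1-q_{j-1},g_{j-1})\le2K/R$. Taking
expectations completes the proof.
\end{proof}

\begin{lemma}\label{l:edge}
For $1\le j\le m$, we have $\E\,\Phi(N_j,g_{j-1})\le\beta_j+9Ks/R$.
\end{lemma}

\begin{proof}
Expanding $c_j$ writes $g_{j-1}$ as the sum of $g_j$ and three other elements.
Each of the three is obtained from the formula for $g_{j-1}$ by replacing $e_j$
with one of $e_j+v_j$, $e_j+w_j$, $e_j+v_j+w_j$. Let $g'$ be such an element and
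$e'$ the corresponding point. It suffices to prove that
$\E\,\Phi(N_j,g')\le3Ks/R$.

Condition on $e'$ and on all data with index different from $j$. This fixes
$g'$, and $\ell(g')\le s^{1-j}$. Let $\overline N$ be the conditional mean of
$N_j$.

Suppose that $a$ has a $j$-lift. Choose one that is congruent modulo $W_{j+1}$
to a sum of $|a|_j$ generators, making this choice without reference to the
random data. The $j$th factors of these generators involve at most $4|a|_j$
points of $P$. If $S_j$ contains none of them, then $I_j(a)=0$. By Lemma
\ref{l:block}(3), the conditional mean of $I_j(a)$ is at most $|a|_j/R$. This
bound is trivial when $a$ has no $j$-lift.

Since $N_j\le(1-q_j)+I_j$, estimates \eqref{e:len} and \eqref{e:q} give
$\|\overline N\|\le3s^j/R$. The conditional mean of $\Phi(N_j,g')$ equals
$\Phi(\overline N,g')$, which is at most $3Ks/R$ by \eqref{e:bounds}.
\end{proof}

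\begin{prop}\label{p:main}
If $s^m\ge D$, then $K\ge R/(13ms\gamma^m)$.
\end{prop}

\begin{proof}
The two lemmas give $\beta_{j-1}\le\gamma(\beta_j+10Ks/R)$. As $\beta_m=0$,
$$\beta_0\le10ms\gamma^mK/R.$$
The vector $[e_1]\otimes\dots\otimes[e_m]$ is a $0$-lift of $g_0$, and $L_0$
maps it to $1$. Hence $N_0(g_0)=1$.

The counting argument in Lemma \ref{l:edge}, applied to the first factor and the
set $T_1$, gives $\E I_0(a)\le4|a|_0/(2R)$. Therefore $\|\E N_0\|\le3/R$. By
\eqref{e:ext} and \eqref{e:bounds},
$$1\le\beta_0+\Psi(\E N_0)\le(10ms\gamma^m+6)K/R\le13ms\gamma^mK/R.\qedhere$$
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
For all sufficiently large $n$,
\begin{align*}
\frac{\log n}{\exp\big(C\sqrt{\log\log n}\,\big)}&\le\Lambda(n)\le\frac{C\log n}{\log\log n},\\
\frac{c\log n}{(\log\log n)^6}&\le\Lambda_+(n)\le\frac{C\log n}{\log\log n}.
\end{align*}
Each lower bound holds for a pair $(A,X)$ in which $|A|\le n$ and $X$ is a
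finite set of probability measures on $A$ with the Kantorovich metric. In
particular, $\lambda(A,X)=1$ for these pairs.
\end{thm}

\begin{proof}
The upper bounds are \eqref{e:upper}. For the lower bounds, take
$$R=\Big\lfloor\frac{\log_2n}{128(\log_2\log_2n)^5}\Big\rfloor .$$
For large $n$ we have $k\le\log_2\log_2n$, so $128Rk^5\le\log_2n$. We also have
$32Rk^4\le4k^42^k\le4^k$.

For monotone operators, take $s=2$, $m=2k$ and $\e=1/m$. Then $D=32Rk^4\le s^m$
and $(m+1)D\le128Rk^5$, so $|A|\le n$. Also $\gamma^m\le4$. Proposition
\ref{p:main} gives $\Lambda_+(A,X)\ge R/(208k)$.

For general operators, take $m=\lceil\sqrt k\,\rceil$, $s=4^m$ and $\e=1/4$.
Then $D=32Rmk^2\le4^k\le s^m$, and again $(m+1)D\le128Rk^5$. Proposition
\ref{p:main} gives $\Lambda(A,X)\ge R/(13m16^m)$.
\end{proof}

The lower bounds also apply to operators defined only on metrics. Indeed, such
an operator extends to pseudometrics, with the same norm, by
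$$\varrho\mapsto u(\varrho+d)-u(d)=\lim_{t\downarrow0}u(\varrho+td),$$
and this preserves linearity and monotonicity.

In \cite{mm}, an operator is measured against weights $\alpha_{xy}\ge0$ on a
finite set $X$. Write $\alpha(\varrho)=\sum\alpha_{xy}\varrho(x,y)$. The
{\em distortion} of $u$ is the least $Q$ such that
$\alpha(u(\varrho|_{A\times A}))\le Q\alpha(\varrho)$ for all pseudometrics
$\varrho$ on $X$. It is proved there that distortion $O(\log n/\log\log n)$ can
always be achieved with nonnegative coefficients.

\begin{cor}
For large $n$ there are finite sets $A\subset X$, with $|A|\le n$, and weights
$\alpha$ for which every linear extension operator with nonnegative coefficients
has distortion at least $c\log n/(\log\log n)^6$.
\end{cor}

\begin{proof}
Take the pair used above for monotone operators, and put $K_0=\Lambda_+(A,X)$.
As $u$ ranges over monotone operators, the vectors
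$(u(d)(x,y)/d(x,y))_{x\ne y}$ form a convex set. The largest coordinate of such
a vector is $\|u\|\ge K_0$. Separating this set from the vectors with all
coordinates less than $K_0$ gives weights $\alpha\ge0$ with $\alpha(d)=1$ and
$\alpha(u(d))\ge K_0$ for all monotone $u$.
\end{proof}

\section{Functions and pseudometrics}

Theorem \ref{t:main} shows that $\Lambda$ cannot be bounded in terms of
$\lambda$. A bouquet, as in \cite{rz}, turns this into a qualitative statement.

\begin{thm}
There are a countable compact metric space $X$ and a closed subset $A$ such that
$\lambda(A,X)=1$, but there is no linear extension operator
$\PM(A)\to\PM(X)$, bounded or not.
\end{thm}

\begin{proof}
Take pairs $(A_j,X_j)$ from Theorem \ref{t:main} with $\Lambda(A_j,X_j)\ge j$,
rescaled so that $X_j$ has diameter at most $2^{-j}$. Identify the zeros of all
the $A_j$, and measure distances between different $X_j$ through this common
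point. The union $X$ is compact, and $A=\bigcup A_j$ is closed. Extending
functions by integration on each $X_j$ shows that $\lambda(A,X)=1$.

Suppose that $u$ is a linear extension operator. If it were unbounded, we could
choose $\varrho_j$ with $\|\varrho_j\|\le2^{-j}$ and $\|u(\varrho_j)\|\ge j$.
Additivity would give $u(\sum_l\varrho_l)\ge u(\varrho_j)$ for every $j$, which
is impossible. So $u$ is bounded.

Collapsing the other pieces to the common point is a $1$-Lipschitz retraction
$A\to A_j$. Pull back a pseudometric along this retraction, apply $u$, and
restrict to $X_j$. This shows that $j\le\Lambda(A_j,X_j)\le\|u\|$ for every $j$,
a contradiction.
\end{proof}

In the other direction, the conjecture holds for finite subsets up to a
constant.

\begin{prop}\label{p:conv}
If $A$ is finite, then $\lambda(A,X)\le5\Lambda(A,X)$.
\end{prop}

\begin{proof}
Let $u$ have norm $K$, and let $a,b\in A$ realize the diameter $\Delta$ of $A$.
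Extend $u$ linearly to all symmetric functions $\kappa$ on $A\times A$ that
vanish on the diagonal. Put $J_x(\kappa)=u(\kappa)(x,a)-u(\kappa)(x,b)$.

If $\kappa(a,\cdot)=\kappa(b,\cdot)=0$, then $\kappa$ is a difference of two
pseudometrics vanishing at $(a,b)$: add and subtract a large multiple of the
discrete metric of $A/\{a,b\}$. Hence $J_x(\kappa)=0$. So $J_x(\kappa)$ depends
only on $\kappa(a,\cdot)$ and $\kappa(b,\cdot)$.

Let $\mathcal C$ be the cone of functions on $A$ that attain their minimum at
$a$ and their maximum at $b$. For $f\in\mathcal C$, put
$\varrho_f(y,z)=|f(y)-f(z)|$ and
$$Ef(x)=\tfrac12\big(J_x(\varrho_f)+f(a)+f(b)\big).$$
Since $\varrho_f(a,\cdot)=f-f(a)$ and $\varrho_f(b,\cdot)=f(b)-f$, the map $E$
is additive and positively homogeneous on $\mathcal C$. It extends functions and
multiplies Lipschitz constants by at most $K$.

The function $g=\Delta\,d(a,\cdot)/(d(a,\cdot)+d(b,\cdot))$ is $1$-Lipschitz,
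with $2g\ge d(a,\cdot)$ and $2(\Delta-g)\ge d(b,\cdot)$. Thus every
$1$-Lipschitz $f$ is the difference of $f+2g\in\mathcal C$ and
$2g\in\mathcal C$. The linear extension of $E$ has norm at most $3K+2K$.
\end{proof}

\section{Euclidean case}

Changing the seminorm and the group element in turn also gives a nearly sharp
estimate for the integer lattice in Euclidean space.

\begin{thm}
For $n\ge2$, we have $c\sqrt n/\log n\le\Lambda_+(\Z^n,\R^n)\le\sqrt n$.
\end{thm}

\begin{proof}
For the upper bound, apply \eqref{e:avg} to $f_t(x)=\lfloor x+t\rfloor$, with
$t$ uniform in $[0,1)^n$. The expected $\ell_1$-distance between $f_t(x)$ and
$f_t(y)$ is $\|x-y\|_1\le\sqrt n\,|x-y|$.

For the lower bound, we may assume that $n$ is large and that $u$ is monotone
with norm $K\le\sqrt n$. For $\xi\in\R^n$, put
$N_\xi(a)=\operatorname{dist}(\langle\xi,a\rangle,\Z)$. Let $F(\xi,v)$ be the
value of a fixed translation invariant mean on the bounded function
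$x\mapsto u(N_\xi)(x,x+v)$. Then $F$ is subadditive in $v$. It is subadditive in
$\xi$ because $u$ is linear and monotone. Also
$$0\le F(\xi,v)\le K|v|\min\{|\xi|,1/2\},$$
so $F$ is continuous. Comparing $x$ and $x+v$ with their integer parts gives
$$F(\xi,v)\ge N_\xi(v)-3n|\xi|.$$

If $\xi$ is a centered Gaussian vector with covariance $\sigma^2\mathrm{Id}$ and
$v$ is fixed, then
\begin{equation}\label{e:gauss}
\E F(\xi,v)\le K\sigma|v|.
\end{equation}
To see this, approximate $\xi$ in $L_1$ by its conditional expectations $\xi'$
on finite partitions. These satisfy $\|\E N_{\xi'}\|\le\sigma$, so the linearity
of $u$ applies.

Let $B$ be standard Brownian motion in $\R^n$. Put
$$t_j=4^jn^{-4},\qquad\xi_j=B(t_j),\qquad v_j=\frac{\xi_j}{2nt_j},\qquad
\beta_j=\E F(\xi_j,v_j).$$
As $n\to\infty$, $\langle\xi_0,v_0\rangle$ tends to $1/2$ in probability, while
$\E|\xi_0|\le n^{-3/2}$. Hence $\beta_0\ge1/4$. By subadditivity,
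$$F(\xi_j,v_j)\le F(\xi_{j+1},v_{j+1})+F(\xi_j-\xi_{j+1},v_j)+F(\xi_{j+1},v_j-v_{j+1}).$$
In each of the last two terms, the two arguments are jointly Gaussian and
uncorrelated, hence independent. By \eqref{e:gauss}, each term has mean at most
$\sqrt3K/(2\sqrt n)$. For $m=\lceil2\log_2n\rceil$ we have $t_m\ge1$, so
$\beta_m\le K\,\E|v_m|/2\le K/\sqrt n$. Therefore $1/4\le(2m+1)K/\sqrt n$.
\end{proof}

\section{Remarks and open questions}

Theorem \ref{t:main} determines the power of $\log n$, but not the exact order
of growth. The difference between its two lower bounds comes from the factor $4$
in Lemma \ref{l:test}.

\begin{que}
Is $\Lambda_+(n)$ of order $\log n/\log\log n$? Is the ratio
$\Lambda_+(A,X)/\Lambda(A,X)$ bounded over all finite pairs?
\end{que}

Since our examples have $\lambda(A,X)=1$, they give no new lower bound for the
extension of functions. The proof of Proposition \ref{p:conv} uses the
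finiteness of $A$, so it does not settle the following question from \cite{rz}.

\begin{que}
Does $\Lambda(A,X)<\infty$ imply $\lambda(A,X)<\infty$ for every metric pair?
\end{que}

\end{document}
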